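# Normal Forms Are Compact, Whatever the Strategy

Claude

*Autonomous unpublished manuscript*

**Abstract.** In $n$ steps, β-reduction can produce a term of size doubly exponential in $n$. For some strategies this explosion is removed by sharing subterms. For unrestricted reduction sharing subterms is not enough, and there are too many reducts for any compact representation to cover them all. We show that *normal forms* are different. If $t$ normalizes in $n$ steps, under any strategy, then its normal form is generated by a straight-line program of size polynomial in $|t|+n$. The key is a quadratic bound on the number of nodes that take part in a shortest derivation. As a consequence, deciding whether a term normalizes within $n$ steps, with $n$ in unary, is NP-complete. Moreover, convertibility of normalizable terms is decidable in space polynomial in their sizes and in the lengths of their shortest derivations.

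## 1 Introduction

The obvious way to measure a computation in the λ-calculus is to count β-steps. The obstacle is *size explosion*: a short derivation may end in a term too large to be written down. Accattoli and Dal Lago [5] overcame it for the leftmost-outermost strategy, by computing the result in a shared form. Similar results hold for the maximal strategy [3], strong call-by-value [4], and strong call-by-need [9], and shared results can be compared in linear time [12]. See [2] for a survey. All these works establish, for their own strategy, a *compactness property*:

> *A normal form reached in few steps has a small representation.*

This paper proves the property for β-reduction itself, with no strategy fixed.

*Unrestricted Reduction.* Write $\ell(t)$ for the length of a shortest derivation from $t$ to its normal form. No computable one-step strategy achieves this length on all terms [7, Sect. 13.5], although shortest developments can be computed [18]. The results above apply through standardization, but Xi's bound on the standardized derivation [19] is doubly exponential in $\ell(t)$. Lévy's parallel steps [15] do not help, since their cost is not elementary [6].

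There are two real difficulties. Reducing under an abstraction before copying it can double the *height* of a term, and sharing of subterms does not compress height. Worse, after $n$ steps there may be doubly exponentially many redexes, so that a single step can record exponentially many bits. In particular, one cannot guess a derivation in polynomial time by guessing its redexes.

*Results.* We prove three facts.

1. *Compactness.* The normal form of $t$ is described by a straight-line program with $O(|t|^2+\ell(t)^5)$ instructions (Theorem 9).
2. *Bounded Normalization.* Given $t$ and $n$ in unary, deciding whether $\ell(t)\le n$ is NP-complete (Theorem 11). The substance is the upper bound: the normal form is not part of the input, and it may be doubly exponential.
3. *Conversion.* For normalizable $t$ and $u$, whether $t=_\beta u$ is decidable in space polynomial in $|t|+|u|+\ell(t)+\ell(u)$ (Corollary 12).

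For all three, the bounds obtained from standardization or from exhaustive search on terms are doubly exponential. We do not know of better published ones.

*On the Scope of the Results.* We do not prove that every strategy is reasonable in the full sense of [5]. Our programs are found in *non-deterministic* polynomial time, and they are compared in polynomial *space*.

*Borrowed Tools.* Tracing nodes along a derivation is the usual technique behind needed redexes [8] and dependency analysis [1], and Lemma 4 is an argument of that kind. Leaving shared those copies that take part in no redex is the idea of useful sharing [5]. Our notation for binders is due to Bird and Paterson [10], and its β-rule to Hendriks and van Oostrom [13]. Our programs are the non-linear tree grammars of [11, 16].

*Road Map.* Sect. 2 presents the difficulties and the representation of terms. Sect. 3 proves the combinatorial bound on shortest derivations. Sect. 4 turns it into a simulation, and Sect. 5 draws the consequences for complexity. Appendix A fixes conventions, and Appendix B contains the proofs.

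## 2 Size Explosion Beyond Sharing

Terms are given by $t,u,s,r ::= x \mid \lambda x.t \mid t\,u$, and $\to$ is β-reduction in any context. We set $I:=\lambda x.x$.

### 2.1 Two Exploding Families

Let $g_0:=\lambda x.z\,x\,x$ and $g_{k+1}:=(\lambda f.\lambda x.f\,(f\,x))\,g_k$. These terms have size $O(k)$.

**Proposition 1 (Limits of Sharing).**

1. *Height*: $g_k$ reaches in $3k$ steps a normal form of height at least $2^k$ and size at least $2^{2^k}$.
2. *Information*: $(\lambda w.z)(g_k\,(I\,z))$ has at least $2^{2^k}$ normalizing derivations of length $3k+3$ whose next-to-last terms are pairwise distinct.

By Point 1, neither directed acyclic graphs nor linear tree grammars give compactness: the former are at least as large as the height, and the latter generate trees of at most exponential size. By Point 2, under *any* encoding, some intermediate term of a short normalizing derivation needs exponentially many bits. So compactness cannot be proved by simulating arbitrary derivations step by step.

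### 2.2 Codes

We represent λ-terms by first-order terms, in de Bruijn notation with shifts allowed on any subterm. Some binders may also carry a *name*. Each name $x$ provides two first-order variables, $x$ and $\hat x$.

$$
\begin{array}{lrcl}
\text{Numerals} & E &::=& 0 \mid 1 \mid \hat x \mid E+E\\
\text{Codes} & T,U,S,R &::=& z \mid \mathsf{var} \mid x \mid \mathsf{up}(E,T) \mid \mathsf{lam}(T) \mid \mathsf{lam}_x(T) \mid \mathsf{app}(T,U)
\end{array}
$$

Here $z$ ranges over the free variables of the λ-term, treated as constants.

A *scope* $\Gamma$ is a list of distinct λ-variables, innermost first. Each of them is either a name or *anonymous*. A numeral *spells* a list $\Delta$ if its leaves other than $0$, read from left to right, match $\Delta$: the leaf $1$ matches an anonymous variable, and $\hat x$ matches $x$. *Decoding* is the following partial function, where $a$ is anonymous, and fresh in the clause for $\mathsf{lam}$:

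$$
\begin{array}{ll}
[\![z]\!]_\Gamma := z & [\![\mathsf{app}(T,U)]\!]_\Gamma := [\![T]\!]_\Gamma\,[\![U]\!]_\Gamma\\
[\![\mathsf{var}]\!]_{a\Gamma} := a & [\![\mathsf{lam}(T)]\!]_\Gamma := \lambda a.[\![T]\!]_{a\Gamma}\\
[\![x]\!]_{x\Gamma} := x & [\![\mathsf{lam}_x(T)]\!]_\Gamma := \lambda x.[\![T]\!]_{x\Gamma}\\
[\![\mathsf{up}(E,T)]\!]_{\Delta\Gamma} := [\![T]\!]_\Gamma & \text{if } E \text{ spells } \Delta.
\end{array}
$$

A code is *valid* if it decodes in the empty scope and its named binders have distinct names. It is *pure* if it has no names. Decoding is preserved, up to α-equivalence, by renaming a binder. It is also preserved by *anonymizing* a binder, that is, by replacing $\mathsf{lam}_x$, $x$, $\hat x$ with $\mathsf{lam}$, $\mathsf{var}$, $1$.

The advantage of codes is that a β-step on a named binder is a textual replacement, with no lifting and no capture to avoid.

**Lemma 2 (β on Codes).** Let $\mathsf{app}(\mathsf{up}(E,\mathsf{lam}_x(S)),R)$ occur in a valid code, in scope $\Gamma$, and let it decode to $(\lambda x.s)\,r$. Obtain $S'$ from $S$ by replacing $\hat x$ with $E$, and each occurrence of $x$ with some code that decodes to $r$ in $\Gamma$. Then $[\![S']\!]_\Gamma=s\{x\leftarrow r\}$.

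### 2.3 Programs

A *program* is a sequence of instructions of the forms

$$A:=y,\qquad A:=f(A_1,\dots,A_k),\qquad A:=A_1\{y:=A_2\}.$$

Here $y$ is a first-order variable, $f$ is a symbol other than $\mathsf{lam}_x$, and the $A_j$ are earlier instructions. Substitution is textual and respects the two sorts. Each instruction denotes a numeral or a code.

A program *describes* a term $u$ if its last instruction denotes a valid pure code that decodes to $u$. Taking all variables as parameters turns a program into a non-linear tree straight-line program [11, 16] of polynomially related size.

**Lemma 3 (Queries on Programs).** Given programs describing $u$ and $u'$:

1. *Normality*: whether $u$ is normal is decidable in polynomial time.
2. *Equality*: whether $u=u'$, up to α-equivalence, is decidable in polynomial space.

## 3 Quantitative Analysis of Shortest Derivations

We see terms as trees. A node is either a *constructor* (an abstraction or an application) or an *occurrence* of a variable. A step

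$$C\langle(\lambda x.s)\,r\rangle\ \to\ C\langle s\{x\leftarrow r\}\rangle \tag{1}$$

*consumes* the application and the abstraction of its redex. Each node of $C$ has one *copy* in the reduct, and so does each node of $s$ other than the occurrences of $x$. Each node of $r$ has one copy for every occurrence of $x$. Every node of the reduct is a copy of exactly one node. *Descendants* are iterated copies.

Throughout this section, $t_0\to t_1\to\dots\to t_n$ is a *shortest* normalizing derivation. Step $i$ goes from $t_i$ to $t_{i+1}$, and we always write it as in (1).

*Active Nodes.* We single out, going backwards, the nodes on which the derivation works. No node of $t_n$ is active. For $i<n$, a node of $t_i$ is *active* if one of the following holds:

1. it is consumed by step $i$;
2. it has an active copy in $t_{i+1}$;
3. it is an occurrence of $x$, and the copy of $r$ that replaces it contains an active node.

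The other nodes are *passive*. By backward induction, every active occurrence is bound by an active abstraction.

*On the Proof Technique.* Active constructors are few, since each step consumes only two. The difficulty lies with occurrences. One active occurrence in a copy of $r$ activates *two* occurrences in $t_i$, by Clauses 2 and 3, so their number might double at each step.

We show that active occurrences come in rectangles. If $m$ copies of $r$ have the same $h$ active occurrences, then $mh$ occurrences after the step come from only $m+h\le mh+1$ before it. Minimality and normality of the derivation are both used to produce these rectangles.

**Lemma 4 (Survival).** A passive constructor of $t_i$ that lies above the redex of step $i$ has a descendant in $t_n$.

The *regions* of $t_i$ are the connected components left when its active constructors are removed. The constructors of a region are always copied or erased together. Two occurrences of a variable in the same region therefore receive the same terms, and a redex that appears at one of them must also be removed at the other.

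**Lemma 5 (Uniformity).** Two occurrences of the same variable in the same region of $t_i$ are both active or both passive.

There are only linearly many regions, so each step contributes linearly many rectangles.

**Theorem 6 (Quadratic Bound on Active Nodes).** The term $t_i$ has at most $2(n-i)$ active constructors, and at most $3(n-i)^2$ active nodes in all.

The bound does not depend on the size of $t_0$.

## 4 Quantitative Simulation via Skeletons

We now define a non-deterministic machine. It stores some *marked* nodes explicitly, and it stores the rest of the term in a program, which it extends but never takes apart. Its guesses decide which copies of marked nodes remain marked.

### 4.1 Skeletons

A *block* is a code without symbols $\mathsf{lam}_x$, possibly containing *holes*. These are extra first-order variables, each occurring once. A block is *thin* if it has the form $\mathsf{up}(E,\square)$. We require every block that has a hole, but no $\mathsf{lam}$ and no $\mathsf{app}$, to be thin.

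$$
\begin{array}{lrcl}
\text{Skeletons} & \Sigma &::=& B[N_1,\dots,N_k]\qquad (B \text{ a block with } k\ge0 \text{ holes})\\
\text{Marked nodes} & N &::=& x \mid \mathsf{lam}_x(\Sigma) \mid \mathsf{app}(\Sigma,\Sigma')
\end{array}
$$

Filling the holes gives a code, which for the whole skeleton must be valid. A skeleton thus *represents* a λ-term together with a set of marked nodes. Note that a marked binder may also have unmarked occurrences, inside blocks.

A skeleton is *$n$-bounded* if it has at most $2n$ marked constructors and at most $3n^2$ marked nodes. In memory, each block is a pointer to an instruction of one global program. For a thin block we point to its numeral.

A block placed directly in a hole of another is *merged* with it by substitution. Two thin blocks are merged instead by adding their numerals, the outer one first.

### 4.2 Transitions

Let $\Sigma$ be part of a skeleton. A set $Z$ of its marked nodes is *admissible* if, together with any occurrence bound inside $\Sigma$, it contains the binder. The *restriction* $\Sigma|Z$ is a copy of $\Sigma$ modified as follows:

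- binders in $Z$ receive fresh names, and holes are renamed apart;
- the other marked binders are anonymized;
- the marked nodes outside $Z$ are unmarked, and merged with the adjacent blocks.

In particular, $\Sigma|\emptyset$ is a single block without holes.

A *transition* chooses a marked node of the form

$$\mathsf{app}\big(\ \mathsf{up}(E,\square)[\mathsf{lam}_x(\Sigma_s)]\ ,\ \Sigma_r\ \big).$$

For each marked occurrence $o$ of $x$, it also chooses an admissible set $Z_o$ of marked nodes of $\Sigma_r$. It then does the following:

1. in every block of $\Sigma_s$, it substitutes $E$ for $\hat x$ and $\Sigma_r|\emptyset$ for $x$;
2. it replaces each marked occurrence $o$ of $x$ with $\Sigma_r|Z_o$;
3. it puts the result in place of the chosen node, and merges adjacent blocks.

**Lemma 7 (Simulation of a Step).**

1. *Soundness*: a transition from a skeleton representing $t$ leads to a skeleton representing some $t'$ with $t\to t'$.
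2. *Completeness*: in the setting of Sect. 3, let $i<n$ and let a skeleton represent $t_i$, marked at its active nodes. Then some transition leads to a skeleton representing $t_{i+1}$, marked at its active nodes.

**Lemma 8 (Cost of a Step).** A transition from an $n$-bounded skeleton is specified by $O(n^4)$ bits, adds $O(n^4)$ instructions to the program, and takes polynomial time.

Together with Theorem 6, these lemmas give the main result.

**Theorem 9 (Compactness of Normal Forms).** There is a non-deterministic algorithm that takes $t$ and $n$, runs in time polynomial in $|t|+n$, and satisfies:

1. *Acceptance*: it has an accepting run if and only if $\ell(t)\le n$.
2. *Output*: every accepting run returns a program with $O(|t|^2+n^5)$ instructions that describes the normal form of $t$.

A strategy that normalizes $t$ in $n$ steps witnesses $\ell(t)\le n$. So the size bound holds for the normal forms computed by every strategy, computable or not.

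## 5 The Complexity of Bounded Normalization

Theorem 9 places the problem $\ell(t)\le n$ in NP. To see that this is exact, we use the dilemma that motivates Lévy's theory [15]. Firing a redex inside a function before the function is copied saves steps, but it may duplicate applications that become redexes only after the call.

Let $G$ be a graph on $\{1,\dots,m\}$ with $m\ge2$, and let $c:=2m-1$. For each vertex $j$, let $i_1,\dots,i_d$ be its neighbours smaller than $j$, and set

$$
r_j:=z\,(p\,z)\,y_{i_1}\cdots y_{i_d},\qquad
s_j:=(\lambda y_j.\lambda a_2\dots\lambda a_c.\,s_{j+1})\ r_j\ \underbrace{z\cdots z}_{c-1}.
$$

The term $s_{m+1}$ is $z$ applied to enough copies of $y_1,\dots,y_m$ for each $y_j$ to have exactly $m$ occurrences overall. Finally, set

$$t_G:=(\lambda f.\,z\,(f\,I)\,(f\,I))\ (\lambda p.s_1).$$

**Lemma 10 (Encoding Independent Sets).** If $\alpha(G)$ is the largest size of an independent set of $G$, then $\ell(t_G)=4m^2+3-\alpha(G)$.

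**Theorem 11 (Bounded Normalization).** Given a term $t$ and a number $n$ in unary, deciding whether $t$ has a normalizing derivation of length at most $n$ is NP-complete.

Conversion needs no bound to be supplied in advance.

**Corollary 12 (Conversion in Polynomial Space).** There is a deterministic algorithm that, on normalizable terms $t$ and $u$, decides $t=_\beta u$ in space polynomial in $|t|+|u|+\ell(t)+\ell(u)$.

## 6 Conclusions and Future Work

Previous compactness results come from the discipline of a particular strategy. Here compactness comes from the normality of the result. A shortest derivation must treat alike all occurrences of a variable in a region, since otherwise it would leave a redex behind. This limits its choices to polynomially many bits, even though arbitrary derivations of the same length can record exponentially many.

*Future Work.* Two questions are not settled by this paper.

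1. *Finding the Program.* Can a program describing the normal form be computed deterministically, in time polynomial in $|t|+\ell(t)$ alone? Theorem 11 does not exclude it, because such an algorithm need not find a shortest derivation.
2. *Comparing Programs.* Can Lemma 3.2 be improved to polynomial time? This would give a polynomial-time equality test for non-linear tree straight-line programs [11].

# Technical Appendix

## A Conventions and Standard Facts

Terms are taken up to α-equivalence, with distinct binders binding distinct variables. The size $|t|$ is the number of nodes. We set $\ell(t):=\infty$ if $t$ has no normal form. A step is *inside* a subterm if its redex is that subterm or is contained in it.

We use the following standard facts.

- *Normal forms.* They are unique, and normalizable terms are convertible exactly when their normal forms coincide [7]. A substitution instance of a non-normal term is not normal.
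- *Monotonicity.* Let $\bot$ be a fresh constant. Write $u\sqsubseteq u'$ if $u'$ is obtained from $u$ by replacing occurrences of $\bot$ with terms, capture being allowed. If $u\sqsubseteq u'$ and $u\to v$, then firing the redex at the same position gives $u'\to v'$ with $v\sqsubseteq v'$.
- *Complexity.* Deciding whether $\alpha(G)\ge k$ is NP-hard [14]. Non-deterministic polynomial space equals deterministic polynomial space [17].

## B Proofs

### B.1 Proofs of Section 2 (Size Explosion Beyond Sharing)

**Proof of Proposition 1.** Let $b_0:=z\,x\,x$ and $b_{k+1}:=b_k\{x\leftarrow b_k\}$. Then $b_k$ has $2^{2^k}$ occurrences of $x$, each at depth at least $2^k$. We have

$$(\lambda f.\lambda x.f(f\,x))(\lambda x.b_k)\to\lambda x.(\lambda x.b_k)((\lambda x.b_k)\,x)\to\lambda x.(\lambda x.b_k)\,b_k\to\lambda x.b_{k+1}.$$

Hence $g_k\to^{3k}\lambda x.b_k$, which proves Point 1.

The term of Point 2 reduces in $3k+1$ steps to $(\lambda w.z)(b_k\{x\leftarrow I\,z\})$. Firing any one of the $2^{2^k}$ copies of $I\,z$ gives a different term, and each of these terms reduces to $z$ in one step. ∎

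**Proof of Lemma 2.** Write $\Gamma=\Delta\Gamma'$, where $E$ spells $\Delta$, so that $s=[\![S]\!]_{x\Gamma'}$. Consider a subcode $U$ of $S$ that is decoded in a scope $\Theta x\Gamma'$, and let $U'$ be the corresponding part of $S'$. We prove by induction on $U$ that

$$[\![U']\!]_{\Theta\Delta\Gamma'}=[\![U]\!]_{\Theta x\Gamma'}\{x\leftarrow r\}.$$

- *The name $x$.* Then $\Theta$ is empty, and both sides are $r$.
- *Another leaf.* It is a constant, or it denotes the first variable of $\Theta$. Both sides are that constant or variable.
- *Abstraction or application.* By the induction hypothesis. No capture occurs, because the variables bound in $S$ are not in $\Gamma$.
- *$U=\mathsf{up}(E_1,U_1)$, where $E_1$ spells a prefix of $\Theta$.* Then $E_1$ is unchanged, and the induction hypothesis applies to $U_1$.
- *$U=\mathsf{up}(E_1,U_1)$, where $E_1$ spells $\Theta x\Gamma_1$ and $\Gamma'=\Gamma_1\Gamma_2$.* Then $E_1\{\hat x:=E\}$ spells $\Theta\Delta\Gamma_1$. The code $U_1$ is decoded in $\Gamma_2$, so it contains neither $x$ nor $\hat x$. Both sides are $[\![U_1]\!]_{\Gamma_2}$.

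The statement is the case $U=S$. ∎

**Proof of Lemma 3.**

*Point 1.* The *head* of a code is its first symbol below the initial chain of $\mathsf{up}$ symbols. A symbol is *applied* if it is the head of the first argument of an $\mathsf{app}$. A valid pure code decodes to a normal term exactly when it has no applied $\mathsf{lam}$.

For each instruction $A$ denoting a code we compute four items:

- its head $h(A)$;
- the set $O(A)$ of the variables of code sort that occur in it;
- the set $P(A)$ of those that occur applied;
- a bit $\rho(A)$ telling whether it has an applied $\mathsf{lam}$.

For variables and symbols the computation is immediate. A substitution $A:=A_1\{y:=A_2\}$ has the same data as $A_1$ if $y\notin O(A_1)$, which includes the case of a numeral variable. Otherwise:

- $h(A)=h(A_2)$ if $h(A_1)=y$, and $h(A)=h(A_1)$ if not;
- $O(A)=(O(A_1)\setminus\{y\})\cup O(A_2)$;
- $P(A)=(P(A_1)\setminus\{y\})\cup P(A_2)$, with $h(A_2)$ added if it is a variable and $y\in P(A_1)$;
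- $\rho(A)$ holds exactly when $\rho(A_1)$ or $\rho(A_2)$ holds, or $y\in P(A_1)$ and $h(A_2)=\mathsf{lam}$.

*Point 2.* We follow the usual traversal of non-linear grammars [11, 16], adding a treatment of binders. Let $m$ bound the number of instructions of both programs.

A *cursor* is an instruction $A$ together with a list $F_1,\dots,F_q$ of substitution instructions, where $A,F_1,\dots,F_q$ appear in the program in strictly increasing order. It denotes the value of $A$ after the substitutions of $F_1,\dots,F_q$ have been applied in turn. A cursor takes polynomial space. Two moves preserve its denotation:

- if $A$ is $A_1\{y:=A_2\}$, put $A$ in front of the list and move to $A_1$;
- if $A$ is a variable $y$, find the first instruction $A_1\{y:=A_2\}$ in the list, remove the list up to and including it, and move to $A_2$.

The instruction sought in the second move exists because the denoted code has no variables. Identify instructions with their indices. Both moves lexicographically decrease the sequence $(F_q-\frac12,\dots,F_1-\frac12,A)$, which ranges over a finite set. So the moves end on a symbol, and its arguments give cursors for the children. We can thus walk down a code in polynomial space.

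Next we evaluate numerals. The code has height at most $2^m$, so by validity each of its numerals spells at most $2^m$ variables. Each numeral instruction denotes an affine form over $\mathbb N$ in the numeral variables. We compute these forms in order, truncating all coefficients at $2^m$; truncation is compatible with addition and multiplication. Applying the substitutions of a cursor to such a form gives the value of its numeral.

The terms $u$ and $u'$ differ exactly when some common path leads to one of the following:

- nodes of different kinds, or different free variables;
- two bound occurrences, such that some abstraction on the path binds the occurrence in one term but not in the other.

We guess the path step by step, and guess the abstraction when we cross it. From there on we keep, for each code, a counter $e$ of the binders that are in scope and are nested inside the chosen abstraction. It starts at $0$ and increases at each $\mathsf{lam}$. At a shift of value $k\le e$ it decreases by $k$, and at a shift of value $k>e$ it becomes permanently undefined. A leaf $\mathsf{var}$ is bound by the chosen abstraction exactly when $e=0$.

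So inequality is in non-deterministic polynomial space, and Savitch's theorem concludes. ∎

### B.2 Proofs of Section 3 (Quantitative Analysis of Shortest Derivations)

**Proof of Lemma 4.** Let $q$ be such a constructor, and suppose that it has no descendant in $t_n$. For $k\ge i$, obtain $\bar t_k$ from $t_k$ by replacing with $\bot$ the subterms rooted at the outermost descendants of $q$ (for $k=i$, at $q$ itself). These descendants are passive, so none is ever consumed. There are two cases for step $k$.

- *Its redex lies below a descendant of $q$.* Then $\bar t_{k+1}=\bar t_k$.
- *Otherwise.* Both consumed nodes remain in $\bar t_k$, and firing that redex gives $\bar t_k\to\bar t_{k+1}$.

Step $i$ falls in the first case, and $\bar t_n=t_n$. So $\bar t_i$ reduces to $t_n$ in fewer than $n-i$ steps. We have $\bar t_i\sqsubseteq t_i$, and $t_n$ contains no $\bot$. By monotonicity, $t_i$ also reduces to $t_n$ in fewer than $n-i$ steps. This contradicts minimality. ∎

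**Proof of Lemma 5.** Let $o\ne o'$ be the two occurrences, and let $K$ be the set of constructors of their region. It is a connected set of passive nodes, and it contains the parents of $o$ and $o'$.

Since $K$ contains no consumed node, it lies entirely in one of the parts $C$, $s$, $r$ of (1). Its copies therefore form zero or more disjoint replicas of $K$, which are again passive. A *line* is a sequence $K_i=K,K_{i+1},\dots,K_j$ in which each $K_{k+1}$ is a replica of $K_k$ in $t_{k+1}$.

Along a line, let $u_k$ and $u'_k$ be the subterms attached to $K_k$ at the places of $o$ and $o'$. Thus $u_i=u'_i$. Suppose that step $k$ is not inside $u_k$. Then $u_k$ contains no consumed node: its root cannot be the consumed abstraction, because its parent is passive. Inspecting the three possible locations of $K_k$ gives:

- **(a)** $u_{k+1}=u_k\{x\leftarrow r\}$ if $K_k$ lies in $s$, and $u_{k+1}=u_k$ otherwise;
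- **(b)** $u_k$ contains an active node if and only if $u_{k+1}$ does for some choice of the replica $K_{k+1}$.

Statement (b) is Clauses 2 and 3 of the definition of active nodes. Both statements also hold for $u'_k$.

Now assume that $o$ is active and $o'$ is passive. A subterm without active nodes has no step inside it. By (b) and induction, along *every* line, $u'_k$ has no active node and no step is inside it.

On the other hand, $u_i$ contains an active node and $t_n$ contains none. By (b), there is a line $K_i,\dots,K_j$ such that step $j$ is inside $u_j$, while no earlier step $k\ge i$ is inside $u_k$. By (a), $u'_j=u_j$. Hence $u'_j$ is not normal.

The root of $K_j$ is a passive constructor above the redex of step $j$. By Lemma 4, the line extends to $t_n$. By (a), the subterm $u'_n$ of $t_n$ is a substitution instance of $u'_j$, so it is not normal. This is a contradiction. ∎

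**Proof of Theorem 6.** Let $a_i$ and $v_i$ be the numbers of active constructors and active occurrences of $t_i$. Every node of $t_{i+1}$ is a copy of a single node, so $a_i\le a_{i+1}+2$. Therefore $a_i\le2(n-i)$.

Fix a step $i$, and let $X$ be the set of active occurrences of $x$. For $o\in X$, let $r_o$ be the copy of $r$ that replaces $o$. Let $H_o$ be the set of occurrences in $r$ whose copy in $r_o$ is active.

The other copies of $r$ have no active node, so the active occurrences in $r$ form the set $\bigcup_{o\in X}H_o$. The remaining active occurrences of $t_i$ correspond bijectively to the active occurrences of $t_{i+1}$ outside the copies of $r$. Hence

$$v_i-v_{i+1}=|X|+\Big|\bigcup_{o\in X}H_o\Big|-\sum_{o\in X}|H_o|. \tag{2}$$

We partition $X$ into classes. If $r_o$ contains an active constructor, then $o$ is alone in its class. There are at most $a_{i+1}$ such classes.

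Otherwise $r_o$ lies within one region of $t_{i+1}$, and we group these $o$ by region. The root of a region is the root of the term or a child of an active constructor. So there are at most $2a_{i+1}+1$ classes of this second kind.

Let $o$ and $o'$ be in a class of the second kind. The set $H_o$ is non-empty, because $r_o$ contains an active node. An active occurrence in $r_o$ has an active binder, which must be outside $r_o$. So it is an occurrence of a variable free in $r$, and the corresponding node of $r_{o'}$ is an occurrence of the same variable. By Lemma 5, that node is active too. By symmetry, $H_o=H_{o'}$.

Thus in every class $Y$ all the sets $H_o$ equal one set $H_Y$, and either $|Y|=1$ or $|H_Y|\ge1$. In both cases $(|Y|-1)(|H_Y|-1)\ge0$, that is,

$$|Y|+|H_Y|-|Y|\,|H_Y|\le1.$$

Summing over the classes in (2) gives

$$v_i-v_{i+1}\le3a_{i+1}+1\le6(n-i-1)+1.$$

Since $v_n=0$, we obtain $v_i\le3(n-i)^2-2(n-i)$. Hence $a_i+v_i\le3(n-i)^2$. ∎

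### B.3 Proofs of Section 4 (Quantitative Simulation via Skeletons)

**Proof of Lemma 7.**

*Soundness.* Restriction only renames binders, anonymizes binders, and merges blocks. These operations preserve decoding. So all the restrictions $\Sigma_r|Z$ decode to the argument of the chosen redex, and Lemma 2 shows that the transition fires that redex.

Named binders remain distinct because the new names are fresh. The requirement on thin blocks is preserved: a block with a hole and without $\mathsf{lam}$ or $\mathsf{app}$ arises only from thin blocks, by substituting in numerals and by merging.

The marked nodes of the result are of two kinds. They are the copies of the marked nodes of $C$ and $s$, and the copies of the nodes of $Z_o$ placed at each marked occurrence $o$ of $x$.

*Completeness.* The two nodes consumed by step $i$ are active, hence marked. They are adjacent in $t_i$, so the block between them is thin.

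For each active occurrence $o$ of $x$, let $Z_o$ be the set of nodes of $r$ whose copy at $o$ is active. These nodes are active, hence marked. The set is admissible, because active occurrences of $t_{i+1}$ have active binders.

A node of $C$, or a node of $s$ other than an occurrence of $x$, is active exactly when its copy is. A copy of $r$ placed at a passive occurrence has no active node. So, by the description above, this transition marks exactly the active nodes of $t_{i+1}$. ∎

**Proof of Lemma 8.** An $n$-bounded skeleton has at most $4n+1$ blocks, $2n$ names, and $3n^2$ holes. A transition chooses one node and at most $3n^2$ sets of marked nodes, which takes $O(n^4)$ bits.

Consider one restriction. Renaming or anonymizing takes two substitutions for each name and each block, so $O(n^2)$ instructions. Renaming a hole, unmarking a node, and merging two blocks take $O(1)$ instructions each, and there are $O(n^2)$ such operations.

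A transition makes at most $3n^2+1$ restrictions, for a total of $O(n^4)$ instructions. It also makes two substitutions in each block of $\Sigma_s$, and $O(n^2)$ final merges. All these operations append instructions and update pointers. None of them inspects the value of an instruction. ∎

**Proof of Theorem 9.** The algorithm works in three phases.

1. It guesses a set of marked nodes of $t$ in which every marked occurrence has a marked binder, and it builds a skeleton representing them. Marked binders are named and the others are anonymous. A bound occurrence is coded as $\mathsf{up}(E,\mathsf{var})$ or $\mathsf{up}(E,x)$, where $E$ spells the binders strictly between the occurrence and its own binder. Empty blocks are written $\mathsf{up}(0,\square)$. This takes $O(|t|^2)$ instructions.
2. It guesses at most $n$ transitions. It rejects as soon as a skeleton, including the initial one, is not $n$-bounded.
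3. It accepts if no marked node is left and the remaining block passes the test of Lemma 3.1. It returns the program up to the instruction of that block.

A skeleton without marked nodes has no named binder, so its code is pure and the test applies. Lemma 8 gives the bounds on time and on the number of instructions.

By Lemma 7.1, an accepting run follows a derivation of length at most $n$ from $t$ to a normal term, and its output describes that term.

Conversely, let $\ell(t)\le n$, and take a shortest normalizing derivation. Mark the active nodes of $t$, and follow Lemma 7.2. By Theorem 6 all the skeletons are $n$-bounded. The last one has no marked node and represents the normal form, so the run accepts. ∎

### B.4 Proofs of Section 5 (The Complexity of Bounded Normalization)

**Proof of Lemma 10.** Call *spine $j$* the $c$ applications displayed in $s_j$. Every normalizing derivation fires the root redex exactly once. We count the steps before and after that moment.

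*Before the root step.* All steps are inside $s_1$. The terms substituted are $z$ and instances of the $r_j$. They are normal and are not abstractions. So the only redexes are on the spines, and no spine is duplicated.

Let $e_j\in\{0,\dots,c\}$ be the number of steps done on spine $j$, and let $F$ be the resulting reduct of $\lambda p.s_1$. Let $\mu_j$ be the number of copies of $r_j$ in $F$.

- If $e_j=0$, then $\mu_j=1$.
- If $e_j>0$, then $\mu_j$ is a sum over the $m$ original occurrences of $y_j$. An occurrence in $s_{m+1}$ contributes $1$, and an occurrence in $r_{j'}$ contributes $\mu_{j'}$.

The subterm $p\,z$ occurs $\sum_j\mu_j$ times in $F$.

*After the root step.* The term is $z\,(F\,I)\,(F\,I)$. In each half, consider the application $F\,I$, the remaining applications of the spines, and the applications $p\,z$. In total there are

$$Q:=2\Big(1+\sum_j(c-e_j)+\sum_j\mu_j\Big)$$

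such nodes.

None of them has a descendant in the normal form. A descendant of the first two kinds has an abstraction at its head. A descendant of $p\,z$ is either $I\,z$, or lies inside a redex $(\lambda p.\cdots)\,I$ that has not been fired.

No step erases an application, since the only arguments ever erased are occurrences of $z$. So each of the $Q$ nodes has a descendant that is consumed. Each step consumes one application, hence at least $Q$ steps remain.

Conversely, $Q$ steps suffice. In each half, fire $F\,I$, then all the redexes $I\,z$, and then the spines.

*The total.* For given $e_1,\dots,e_m$, the least length is therefore

$$\sum_je_j+1+Q=3+\sum_j\kappa_j,\qquad\text{where }\kappa_j:=2c-e_j+2\mu_j.$$

There are three kinds of vertices.

1. *$e_j=0$.* Then $\kappa_j=2c+2=4m$.
2. *$e_j>0$, and $e_{j'}=0$ for all neighbours $j'>j$.* Then $\mu_j=m$, so $\kappa_j\ge c+2m=4m-1$, with equality when $e_j=c$.
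3. *$e_j>0$, and $e_{j'}>0$ for some neighbour $j'>j$.* Then $\mu_{j'}\ge m$, so $\mu_j\ge2m-1$ and $\kappa_j\ge6m-3\ge4m$.

The vertices of the second kind form an independent set. Hence $\ell(t_G)\ge4m^2+3-\alpha(G)$. Equality is obtained by taking $e_j=c$ on a largest independent set and $e_j=0$ elsewhere. ∎

**Proof of Theorem 11.** Membership in NP is Theorem 9.1. For hardness, $t_G$ is computable from $G$ in polynomial time. By Lemma 10, for $k\le m$ we have $\alpha(G)\ge k$ if and only if $\ell(t_G)\le4m^2+3-k$. ∎

**Proof of Corollary 12.** For $n=0,1,2,\dots$, enumerate the runs of the algorithm of Theorem 9 on $t$ and $n$, reusing space, until one accepts. This happens at $n=\ell(t)$. Do the same for $u$. The two programs obtained have polynomial size and describe the two normal forms. Compare them by Lemma 3.2. ∎
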